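# An explicit invariant lattice and a short proof of Lavanda's specialization theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a semi-stable curve over a complete discrete valuation ring of characteristic $p$, Lavanda constructed a tensor functor from representations of the pro-étale fundamental group of the closed fibre to stratified bundles on the geometric generic fibre. It lifts Grothendieck's specialization map. The difficulty is to find a coherent lattice that is invariant under an infinite group of deck transformations. We write down such a lattice by a single formula. The theorem then follows, for every proper scheme, from étale descent on schemes and Grothendieck's existence theorem.

## 1. Introduction

Let $A$ be a complete discrete valuation ring of characteristic $p>0$, with uniformizer $t$, fraction field $K$ and algebraically closed residue field $k$. For a proper $A$-scheme $X$, put $X_n=X\otimes_A A/t^{n+1}$.

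For a topological group $G$ and a field $L$, let $\operatorname{Rep}_L(G)$ be the category of finite-dimensional representations that are continuous for the discrete topology, that is, have open kernel. Let $G^{\rm cts}$ be the Tannaka dual of $\operatorname{Rep}_{\bar K}(G)$. For profinite $G$, this is the associated pro-constant group scheme.

Let $\operatorname{Fdiv}(X_L)$ be the category of *F-divided bundles*. These are sequences of vector bundles $E_i$ on the Frobenius twists $X_L^{(i)}$, with isomorphisms $F^*E_{i+1}\simeq E_i$, where $F$ is the relative Frobenius.

**Theorem.** *Let $X$ be a proper $A$-scheme with $X_0$ connected, let $\xi$ be a geometric point of $X_0$, and put $\Pi=\pi_1^{\text{proét}}(X_0,\xi)$.*

**(a)** *For every finite extension $L$ of $K$, and for $L=\bar K$, descent along the formal coverings of $X$ defines an $L$-linear tensor functor*
$$\operatorname{sp}_L:\operatorname{Rep}_L(\Pi)\longrightarrow\operatorname{Fdiv}(X_L).$$
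*These functors commute with extension of scalars.*

**(b)** *Suppose that $X_{\bar K}$ is smooth and connected, so that $\operatorname{Fdiv}(X_{\bar K})=\operatorname{Strat}(X_{\bar K})$. Let $x\in X(\bar K)$, and take $\xi$ to be its specialization. There is a canonical tensor isomorphism $x^*\operatorname{sp}_{\bar K}(V)\simeq V$, and hence a homomorphism of $\bar K$-group schemes*
$$\operatorname{sp}:\pi^{\rm strat}(X_{\bar K},x)\longrightarrow\Pi^{\rm cts}.$$

**(c)** *In the situation of* (b), *the following square commutes, where the bottom arrow is Grothendieck's specialization map:*
$$\begin{array}{ccc}
\pi^{\rm strat}(X_{\bar K},x)&\xrightarrow{\ \operatorname{sp}\ }&\Pi^{\rm cts}\\
\downarrow&&\downarrow\\
\pi_1^{\text{ét}}(X_{\bar K},x)^{\rm cts}&\longrightarrow&\pi_1^{\text{ét}}(X_0,\xi)^{\rm cts}.
\end{array}$$

As usual, any other base point $\xi$ is handled by choosing a path to the specialization of $x$.

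Lavanda's theorem [La, §§4–5] is the case of a projective semi-stable curve with connected closed fibre and smooth generic fibre. In that case $X_{\bar K}$ is connected by semicontinuity, since $X$ is flat and $H^0(X_0,\mathcal O)=k$.

### Earlier proofs

Gieseker [G1] constructed these bundles for Mumford curves. Lavanda [La] first computes $\Pi$ as a coproduct of Noohi groups. She then passes to a finite cover over which the deck group is torsion-free, adapts Gieseker's inductive construction of an invariant lattice, and descends in two stages.

The simplest proof in the literature known to me is that of Lara, Yu and Zhang [LYZ, Theorems I and II]. It treats proper schemes and does not need the computation of $\Pi$. They construct the invariant lattice by Noetherian induction [LYZ, §1.2], and each inductive step has four parts:

1. Reduce the covering to a finite structure group near a generic point of the remaining closed set.
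2. Apply Gabber's theorem on faithfully flat descent up to isogeny [O, 1.9].
3. Extend the lattice already built, equivariantly for the finite group.
4. Glue the translates of this extension.

One can also work with rigid spaces. The descent problem is then delegated to the theorem of Gabber and Bosch–Görtz [BG]. Achinger, Lara and Youcis [ALY] construct a related specialization map on the de Jong fundamental group, using admissible blow-ups.

### What is new

The statement above is due to Lavanda, and its extension beyond curves to Lara–Yu–Zhang. The contribution here is the proof. **Formula (1) below replaces the whole induction, including the appeal to Gabber's theorem.** Its verification takes one paragraph. We quote no descent theorem for formal sheaves with $t$ inverted, and we use no rigid geometry and no structure theory of $\Pi$. The finite generation needed to reach $\bar K$, which Lavanda obtains from her computation of $\Pi$, comes from the same open set that enters the formula.

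Two classical ideas lie behind the argument. One is to shrink a lattice to the part on which an action is integral; for comodules, see [S, §1.5]. The other is to read off generators of a group from a fundamental domain [BH, I.8.10].

### Results used

Beyond basic facts on schemes, formal schemes and valuation rings, we use the following. All of them are also inputs to Lavanda's proof.

* **Lifting.** Étale schemes lift uniquely along nilpotent thickenings [EGA, IV 18.1.2]. Finite étale covers of $X_0$ lift uniquely to $X$, and restricting the lifts to $X_{\bar K}$ defines Grothendieck's specialization map [SGA1, X §2].
* **Descent and existence.** Coherent sheaves on locally Noetherian schemes satisfy étale descent [SGA1, VIII]. Coherent sheaves on $X$ are equivalent to compatible systems of coherent sheaves on the $X_n$ [EGA, III §5.1].
* **The defining property of $\Pi$.** Taking the fibre at $\xi$ identifies étale $X_0$-schemes satisfying the valuative criterion of properness with discrete $\Pi$-sets [BS, §7].
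* **Tannakian formalism.** On a smooth connected $\bar K$-variety, F-divided bundles and stratified bundles form the same Tannakian category (Katz; see [G2, Theorem 1.3]). A linear tensor functor compatible with fibre functors induces a homomorphism of Tannaka duals [DM, 2.9 and 2.11].

## 2. The invariant lattice

A *covering datum* $T=(A,X,\Gamma,Y_0)$ consists of a ring $A$ as above, a proper $A$-scheme $X$, a discrete group $\Gamma$ and a $\Gamma$-torsor $Y_0\to X_0$. Thus $Y_0\to X_0$ is étale and surjective, and $(\gamma,y)\mapsto(y,\gamma y)$ is an isomorphism $\coprod_\Gamma Y_0\simeq Y_0\times_{X_0}Y_0$. Fix such a datum.

**Lemma 1.** *There is a quasi-compact open $U\subset Y_0$ whose translates cover $Y_0$. Every quasi-compact open $W\subset Y_0$ meets $\gamma U$ for only finitely many $\gamma$. If $Y_0$ is connected, then $\Gamma$ is finitely generated.*

*Proof.* The map $Y_0\to X_0$ is open and $X_0$ is quasi-compact, so some finite union $U$ of affine opens surjects onto $X_0$. Its translates cover $Y_0$. The scheme
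$$U\times_{X_0}W\simeq\coprod_{\gamma\in\Gamma}(\gamma U\cap W)$$
is of finite type over $k$, so only finitely many terms are nonempty.

Let $H$ be the subgroup generated by the finitely many $\gamma$ with $\gamma U\cap U\ne\emptyset$. The open sets $\bigcup_{\gamma\in H}\gamma U$ and $\bigcup_{\gamma\notin H}\gamma U$ are disjoint and cover $Y_0$. If $Y_0$ is connected, this forces $H=\Gamma$. ∎

The torsor $Y_0$ lifts uniquely to $\Gamma$-torsors $Y_n\to X_n$. These form a locally Noetherian formal scheme $\mathcal Y$, with underlying space $Y_0$ and a flat morphism of ringed spaces $q:\mathcal Y\to X$. All sheaves below are Zariski sheaves.

A $\Gamma$-equivariant coherent sheaf on $\mathcal Y$ is a compatible system of coherent sheaves on the $Y_n$ with descent data to the $X_n$. Étale descent and the existence theorem therefore give an equivalence
$$q^*:\operatorname{Coh}(X)\xrightarrow{\ \sim\ }\{\Gamma\text{-equivariant coherent sheaves on }\mathcal Y\}.\tag{$*$}$$

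Write $\mathcal F[1/t]$ for the sheaf $\mathcal F\otimes_AK$. A *lattice* in an $\mathcal O_{\mathcal Y}[1/t]$-module $\mathcal M$ is a coherent $\mathcal O_{\mathcal Y}$-submodule $\mathcal F$ with $\mathcal F[1/t]=\mathcal M$. Lattices are locally finitely generated. Hence on a quasi-compact open, any two lattices satisfy $t^m\mathcal F\subset\mathcal F'\subset t^{-m}\mathcal F$ for all large $m$.

**Lemma 2.** *Let $\mathcal M$ be a $\Gamma$-equivariant $\mathcal O_{\mathcal Y}[1/t]$-module, and let $\mathcal F\subset\mathcal M$ be any lattice. With $U$ as in Lemma 1, the formula*
$$\boxed{\ \mathcal E(W)=\bigl\{s\in\mathcal M(W)\ :\ s|_{W\cap\gamma U}\text{ lies in }\gamma\mathcal F\text{ for every }\gamma\in\Gamma\bigr\}\ }\tag{1}$$
*defines a $\Gamma$-invariant lattice $\mathcal E\subset\mathcal M$.*

*Proof.* The conditions are local and $\mathcal O_{\mathcal Y}$-linear, and $\Gamma$ permutes them. So $\mathcal E$ is an invariant submodule.

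To see that it is a lattice, restrict to an affine open $W$. The set $\Sigma$ of those $\gamma$ for which $\gamma U$ meets $W$ is finite. Choose $m\ge1$ such that $t^m\mathcal F\subset\gamma\mathcal F\subset t^{-m}\mathcal F$ on $W$ for all $\gamma\in\Sigma$. Since these $\gamma U$ cover $W$, we have
$$t^m\mathcal F\subset\mathcal E\subset t^{-m}\mathcal F\quad\text{on }W.$$
In particular $\mathcal E[1/t]=\mathcal M$. If $i_\gamma:W\cap\gamma U\to W$ is the inclusion, then (1) says that on $W$
$$\mathcal E/t^m\mathcal F=\ker\Bigl(t^{-m}\mathcal F/t^m\mathcal F\longrightarrow\bigoplus_{\gamma\in\Sigma}i_{\gamma*}i_\gamma^*\bigl(t^{-m}\mathcal F/\gamma\mathcal F\bigr)\Bigr).$$
This is a map from a coherent sheaf to a quasi-coherent sheaf on the Noetherian *scheme* $(W,\mathcal O_{\mathcal Y}/t^{2m})$, so its kernel is coherent. Thus $\mathcal E$ is an extension of coherent sheaves, and is coherent. ∎

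*Example.* Let $X$ be a regular model of a Tate curve with irreducible nodal closed fibre. Let $Y_0=\bigcup_{i\in\mathbb Z}C_i$ be the infinite chain of lines, with $\gamma C_i=C_{i+1}$. Twist the action on $\mathcal O_{\mathcal Y}[1/t]$ by the character $\gamma\mapsto t$, and take $\mathcal F=\mathcal O_{\mathcal Y}$. The plain intersection $\bigcap_i\gamma^i\mathcal F$ is zero. If $U$ is $C_0\cup C_1$ minus its two outer nodes, then (1) gives the line bundle $\mathcal O_{\mathcal Y}(-\sum_i iC_i)$.

Let $j:X_K\to X$ be the inclusion. The formula $\Phi(E)=q^*j_*E$ defines a $K$-linear tensor functor from $\operatorname{Coh}(X_K)$ to equivariant $\mathcal O_{\mathcal Y}[1/t]$-modules.

**Proposition 3.** *The functor $\Phi$ is fully faithful. Its essential image consists of the equivariant modules that contain a lattice.*

These modules are the "coherent sheaves with meromorphic descent data" of [G1, La, LYZ].

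*Proof.* A coherent sheaf $E$ on $X_K$ extends to a coherent sheaf $\mathcal G$ on $X$ without $t$-torsion. Then $j_*E=\mathcal G[1/t]$, and $q^*\mathcal G$ is an invariant lattice in $\Phi(E)$, because $q$ is flat.

Conversely, if $\mathcal M$ contains a lattice, it contains an invariant one by Lemma 2. By $(*)$ this lattice has the form $q^*\mathcal G$, so $\mathcal M\simeq\Phi(\mathcal G|_{X_K})$.

Now take $E,E'$ with torsion-free extensions $\mathcal G,\mathcal G'$, and an equivariant map $\varphi:\Phi(E)\to\Phi(E')$. For some $m$, the map $t^m\varphi$ sends $q^*\mathcal G$ into $q^*\mathcal G'$ on the quasi-compact set $U$. By equivariance it does so on every $\gamma U$, hence everywhere. Using $(*)$, we get
$$\operatorname{Hom}^\Gamma(\Phi E,\Phi E')=\operatorname{Hom}^\Gamma(q^*\mathcal G,q^*\mathcal G')[1/t]=\operatorname{Hom}(\mathcal G,\mathcal G')[1/t]=\operatorname{Hom}(E,E').\qquad∎$$

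## 3. From representations to F-divided bundles

Let $V\in\operatorname{Rep}_K(\Gamma)$, and give $V\otimes_A\mathcal O_{\mathcal Y}$ the diagonal action. Forgetting the action, this module is isomorphic to $\Phi(\mathcal O_{X_K}^{\dim V})$, so it contains a lattice. By Proposition 3 there is a coherent sheaf $E_T(V)$ on $X_K$ with an equivariant isomorphism
$$\theta:\Phi(E_T(V))\xrightarrow{\ \sim\ }V\otimes_A\mathcal O_{\mathcal Y},\tag{2}$$
and the pair $(E_T(V),\theta)$ is unique up to unique isomorphism. The right side of (2) is a $K$-linear tensor functor of $V$, and $\Phi$ is a fully faithful tensor functor. Hence $E_T$ is a $K$-linear tensor functor.

The sheaf $E_T(V)$ is a vector bundle. Indeed, a tensor functor carries the duality between $V$ and $V^\vee$ to a duality between $E_T(V)$ and $E_T(V^\vee)$. On an affine open, write the coevaluation as a finite sum $\sum e_a\otimes\ell_a$. Then $e=\sum\ell_a(e)e_a$ for every section $e$, so the module of sections is projective.

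**Pullback.** A *morphism* of covering data $T'=(A',X',\Gamma',Y_0')\to T$ consists of a finite extension $A\subset A'$, an $A$-morphism $f:X'\to X$, a homomorphism $\Gamma'\to\Gamma$, and an equivariant map $Y'_0\to Y_0$ over $f$. By étaleness, the last map lifts uniquely to an equivariant map $g:\mathcal Y'\to\mathcal Y$ over $f$.

Put $V'=V\otimes_AA'$, a representation of $\Gamma'$ over the fraction field of $A'$. Since $j$ is affine, $j_*$ commutes with base change. Thus we have canonical identifications
$$\Phi'(f^*E)=g^*\Phi(E),\qquad g^*(V\otimes_A\mathcal O_{\mathcal Y})=V'\otimes_{A'}\mathcal O_{\mathcal Y'}.$$
So the pair $(f^*E_T(V),g^*\theta)$ satisfies (2) for $T'$ and $V'$. There is therefore a unique isomorphism
$$f^*E_T(V)\simeq E_{T'}(V')\tag{3}$$
matching $g^*\theta$ with $\theta'$. It is natural in $V$, respects tensor products, and is compatible with composition of morphisms of data. Each of these assertions can be checked after applying the faithful functor $\Phi$, where (3) becomes the second canonical identification above.

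**Frobenius.** Let $X^{(i)}$ be the base change of $X$ along $A\to A$, $a\mapsto a^{p^i}$. Its fibres are $X_0^{(i)}$ and $X_K^{(i)}$. We obtain covering data $T^{(i)}=(A,X^{(i)},\Gamma,Y_0^{(i)})$, and relative Frobenius is a morphism $T^{(i)}\to T^{(i+1)}$. So (3) gives isomorphisms $F^*E_{T^{(i+1)}}(V)\simeq E_{T^{(i)}}(V)$, and hence a tensor functor
$$S_T:\operatorname{Rep}_K(\Gamma)\to\operatorname{Fdiv}(X_K),\qquad S_T(V)=\bigl(E_{T^{(i)}}(V)\bigr)_{i\ge0}.$$

A morphism $T'\to T$ induces morphisms $T'^{(i)}\to T^{(i)}$ that commute with relative Frobenius. Since (3) is compatible with composition, it gives tensor isomorphisms of F-divided bundles
$$f^*S_T(V)\simeq S_{T'}(V'),\tag{4}$$
which are again compatible with composition.

## 4. Proof of the theorem

**(a)** Let $N\subset\Pi$ be an open normal subgroup. The transitive $\Pi$-set $\Pi/N$ corresponds to a connected étale $X_0$-scheme $Y^N$, with a marked point $y_N=1$ over $\xi$. Let $\gamma\in\Pi/N$ act on it through the map $h\mapsto h\gamma^{-1}$ on the fibre. Then $Y^N$ is a $\Pi/N$-torsor. Indeed, the torsor isomorphism can be checked on the fibre at $\xi$, and the image of $Y^N$ is open and stable under specialization, hence is all of $X_0$.

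For a finite extension $L\subset\bar K$ of $K$, the integral closure $A_L$ of $A$ in $L$ is a complete discrete valuation ring, finite over $A$, with residue field $k$. Thus $X_{A_L}$ has closed fibre $X_0$, and
$$T(L,N)=(A_L,\ X_{A_L},\ \Pi/N,\ Y^N)$$
is a covering datum. As $L$ grows and $N$ shrinks, these data form an inverse system whose transition maps preserve the marked points. For $V\in\operatorname{Rep}_L(\Pi)$, choose an open normal subgroup $N$ acting trivially on $V$, and put
$$\operatorname{sp}_L(V)=S_{T(L,N)}(V).$$
By (4), this is canonically independent of $N$ and commutes with finite extension of $L$. One $N$ serves for any finite set of representations, so $\operatorname{sp}_L$ is a tensor functor.

By (2), $\operatorname{sp}_L(V)$ is the descent of the constant F-divided bundle with fibre $V$, with the meromorphic descent datum given by the representation. Lavanda's covering $\mathcal Y_\rho$ corresponds to one particular choice of $N$, so for semi-stable curves this is her functor.

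Finally, each $\Pi/N$ is finitely generated by Lemma 1. Hence every $V\in\operatorname{Rep}_{\bar K}(\Pi)$ has a model $V_L$ over a finite extension $L$: adjoin to $K$ the matrix entries of the generators. After enlarging $L$, any two models agree and any given morphism is defined over $L$. So $\operatorname{sp}_{\bar K}(V)=\operatorname{sp}_L(V_L)\otimes_L\bar K$ is a well-defined tensor functor.

**(b)** For $L$ large, $x$ is an $L$-point. By properness it extends to a section $s:\operatorname{Spec}A_L\to X_{A_L}$ through $\xi$. The pair $(s,y_N)$ is a morphism
$$(A_L,\ \operatorname{Spec}A_L,\ 1,\ \operatorname{Spec}k)\longrightarrow T(L,N),$$
compatible with changes of $(L,N)$. For the datum on the left, the functor $E$ is the identity on vector spaces. Thus (3) gives a tensor isomorphism $x^*\operatorname{sp}_{\bar K}(V)\simeq V$, natural in $V$. Tannaka duality gives the homomorphism $\operatorname{sp}$.

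**(c)** A representation of $\pi_1^{\text{ét}}(X_0,\xi)$ over $\bar K$ comes from some $V\in\operatorname{Rep}_L(\Gamma)$, where $\Gamma=\Pi/N$ is finite and $L$ is a finite extension over which $x$ is defined. Lift $Y^N$ to a finite étale $\Gamma$-torsor $Z\to X_{A_L}$. Lift $s$ to the section $\tilde s$ of $Z$ through $y_N$, and let $z\in Z(\bar K)$ be the resulting point over $x$. By the definition of Grothendieck's map, $(Z_{\bar K},z)$ is the pointed torsor attached to
$$\pi_1^{\text{ét}}(X_{\bar K},x)\to\pi_1^{\text{ét}}(X_0,\xi)\to\Gamma.$$

The left vertical arrow of the square is, by definition, dual to descent along finite étale Galois covers. So the route through the lower left corner is dual to the functor $V\mapsto D(V)\otimes_L\bar K$. Here $D_i(V)$ is the descent of $V\otimes_L\mathcal O_{Z_L^{(i)}}$ to $X_L^{(i)}$, and the fibre at $x$ is identified with $V\otimes_L\bar K$ by evaluation at $z$.

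By uniqueness of étale lifts, the formal covering attached to $T(L,N)^{(i)}$ is the completion of $Z^{(i)}$. The defining trivialization of $D_i(V)$ on $Z_L^{(i)}$ therefore induces an isomorphism (2) for $D_i(V)$. These trivializations respect Frobenius, morphisms, tensor products and changes of $(L,N)$. Uniqueness in (2) now gives a natural tensor isomorphism
$$D(V)\simeq\operatorname{sp}_L(V),$$
compatible with extension of $L$. It respects the two identifications of the fibre at $x$, since both are the pullback of the same trivialization along $\tilde s$. The two routes around the square are therefore the same homomorphism. ∎
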